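\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\hbar}
\newcommand{\R}{\mathbb R}

\title{A short proof of the long time Egorov theorem\\ for $\h$-pseudodifferential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Assal's theorem on the Heisenberg evolution of block-diagonal observables, up to times of order $\log(\h^{-1})$, for a matrix-valued Hamiltonian whose eigenvalues do not cross. On each block the Hamiltonian agrees with an explicit formal series with scalar principal symbol. One Gronwall argument then bounds all the symbols, and operators enter only through a final use of Duhamel's formula. The proof also lowers the exponent $4N$ in the remainder of order $N$ to $3N/2$.
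\end{abstract}

\section{Introduction}

Egorov's theorem is a precise form of the correspondence principle. For a real scalar Hamiltonian $H$ and a bounded observable $Q$, it says that
\[
Q(t):=e^{\frac{it}{\h}H^w}Q^we^{-\frac{it}{\h}H^w}
\]
has an expansion $\sum_j\h^jq_j(t)^w$ whose leading symbol is $Q$ composed with the classical flow. The symbols are obtained by solving the Heisenberg equation
\begin{equation}\label{heis}
\partial_tq=\frac i\h[H,q]_\#
\end{equation}
in formal power series. Bambusi, Graffi and Paul \cite{BGP} and Bouzouina and Robert \cite{BR} showed that the expansion remains valid up to the Ehrenfest time, which is of order $\log(\h^{-1})$.

For a matrix-valued Hamiltonian $H=H_0+\h H_1$, equation \eqref{heis} contains the singular term $\frac i\h[H_0,q_0]$. This term vanishes when $H_0$ is scalar, a case treated for bounded times by Brummelhuis and Nourrigat \cite{BN}. When the eigenvalues $\lambda_\nu$ of $H_0$ stay apart, each of them carries a semiclassical projection $P_\nu$ (Helffer and Sj\"ostrand \cite{HS}, Emmrich and Weinstein \cite{EW}). For observables that are block-diagonal with respect to the $P_\nu$, the Egorov theorem is due to Bolte and Glaser \cite{BG} on bounded time intervals and to Assal \cite[Theorem 2.5]{As} up to the Ehrenfest time. Our aim is to simplify the proof of this last result.

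In \cite{As} the $P_\nu$ are turned into exact projections, and the propagator is compared with those of the operators $P_\nu^wH^wP_\nu^w$. Their principal symbols are still not scalar. The block structure of the solution must therefore be imposed by an ansatz, whose consistency is checked at every order. The symbols are then estimated by the Fa\`a di Bruno formula, from separate bounds on the flows and on the transport matrices.

We use instead the formal series
\begin{equation}\label{Gintro}
G_\nu:=H-(1-P_\nu)\#(H-\lambda_\nu)\#(1-P_\nu).
\end{equation}
It commutes with $P_\nu$, agrees with $H$ on the corresponding block, and has the scalar principal symbol $\lambda_\nu$. Its Heisenberg equation is thus a triangular system of transport equations, and the block structure is preserved because solutions are unique. We estimate the solution by differentiating these equations, so that neither the flow nor the transport matrices have to be differentiated. Since $P_\nu$ and $G_\nu$ are never quantized, no exact projections or auxiliary propagators are needed. The estimates use two facts from pseudodifferential calculus, the composition theorem and the Calder\'on--Vaillancourt theorem, and no result of \cite{As}.

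Replacing $H$ on one block by a more convenient generator is an old idea of adiabatic theory, going back to Kato \cite{Ka}. Panati, Spohn and Teufel \cite{PST} do this by a unitary conjugation, and Stiepan and Teufel \cite{ST} by a scalar symbol, modulo $\mathcal O(\h^2)$, for a simple eigenvalue. Closest to \eqref{Gintro} are the adiabatic Hamiltonians of Fermanian Kammerer, Lasser and Robert \cite{FLR}, which have the same principal and sub-principal symbols as $G_\nu$. The simplification here comes from the closed formula \eqref{Gintro} and from using it only at the formal level. The final Duhamel argument is the usual one, as in \cite{BR,As}. We obtain the constant $2/3$ in the Ehrenfest time, in place of the $1/4$ of \cite{As}. For scalar operators this constant is known; see Guedes Bonthonneau \cite{GB}.

Section \ref{main} contains the statements. Section \ref{scalar} solves and estimates \eqref{heis} when the principal symbol is scalar, and Section \ref{general} deduces the theorem. Appendix \ref{calc} records what we use about Weyl operators. Appendix \ref{proj} gives the classical construction of the $P_\nu$.

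\medskip
\noindent\textbf{Some notations.}
We write $z=(x,\xi)\in\R^{2n}$. Functions are smooth with values in $M_m(\mathbb C)$, and scalars are identified with multiples of the identity. The operator norm on $\mathbb C^m$ or on $L^2(\R^n)\otimes\mathbb C^m$ is $\|\cdot\|$, and $a^w$ is the $\h$-Weyl quantization of $a$. We put
\[
|a|_k:=\max_{|\gamma|\le k}\ \sup_z\|\partial_z^\gamma a(z)\|,\qquad
S(1):=\{a:\ |a|_k<\infty\text{ for all }k\}.
\]
A family $Q(\cdot\,;\h)$, $0<\h\le\h_0\le1$, belongs to $S_{\rm sc}(1)$ if it has an asymptotic expansion $\sum_j\h^jQ_j$ in $S(1)$.

A \emph{formal series} is an expression $A=\sum_{j\ge0}\h^jA_j$ with smooth coefficients. No growth condition is imposed. The Moyal product of formal series is $A\#B:=\sum_{j,k,s}\h^{j+k+s}c_s(A_j,B_k)$, where
\begin{equation}\label{cs}
c_s(a,b):=\frac1{(2i)^s}\sum_{|\alpha|+|\beta|=s}\frac{(-1)^{|\beta|}}{\alpha!\,\beta!}\,
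(\partial_\xi^\alpha\partial_x^\beta a)(\partial_x^\alpha\partial_\xi^\beta b).
\end{equation}
Thus $c_0(a,b)=ab$ and $c_1(a,b)=\frac1{2i}\{a,b\}$, with $\{a,b\}:=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. The product is associative, and $(A\#B)^*=B^*\#A^*$. We set $[A,B]_\#:=A\#B-B\#A$. Constants $C$ never depend on $t$, $z$ or $\h$.

\section{Assumptions and main results}\label{main}

Let $H=H_0+\h H_1$ satisfy the following conditions.

\medskip
\noindent\textbf{(A0).} The matrices $H_0(z)$ and $H_1(z)$ are hermitian.

\smallskip
\noindent\textbf{(A1).} The distinct eigenvalues $\lambda_1(z)<\dots<\lambda_l(z)$ of $H_0(z)$ have constant multiplicities, and $\lambda_{\nu+1}-\lambda_\nu\ge\rho$ on $\R^{2n}$ for some $\rho>0$.

\smallskip
\noindent\textbf{(A2).} $H_1$ and the first derivatives of $H_0$ belong to $S(1)$.

\medskip
These conditions follow from the assumptions of the same names in \cite{As}. There the gaps are at least a multiple of an order function $g\ge1$ outside a compact set, and on that set they are bounded below by continuity. The order function and the ellipticity assumed in \cite{As} will not be needed. The operator $H^w$ is essentially self-adjoint on the Schwartz space (see Appendix \ref{calc}). We put $U(t):=e^{-\frac{it}\h H^w}$, so that $Q(t)=U(-t)Q^wU(t)$.

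Let $P_{\nu,0}$ be the eigenprojector of $H_0$ for $\lambda_\nu$. The \emph{semiclassical projection} $P_\nu$ is the unique formal series with leading term $P_{\nu,0}$ such that
\begin{equation}\label{P}
P_\nu\#P_\nu=P_\nu,\qquad[H,P_\nu]_\#=0 .
\end{equation}
Its coefficients are hermitian and lie in $S(1)$, and the first derivatives of $\lambda_\nu$ lie in $S(1)$ (Lemma \ref{projlemma}). As in \cite{BG,As}, the block-diagonal observables are the elements of
\[
\mathcal Q(1):=\Big\{Q\in S_{\rm sc}(1):\ Q=\sum_{\nu=1}^lP_\nu\#Q\#P_\nu\ \text{ as formal series}\Big\}.
\]

Let $\phi_\nu^t$ be the flow of the bounded vector field $J\nabla\lambda_\nu:=(\partial_\xi\lambda_\nu,-\partial_x\lambda_\nu)$. Put
\begin{equation}\label{Htilde}
\tilde H_{\nu,1}:=\frac1{2i}P_{\nu,0}\{P_{\nu,0},H_0\}P_{\nu,0}
-i\big[P_{\nu,0},\{\lambda_\nu,P_{\nu,0}\}\big]+P_{\nu,0}H_1P_{\nu,0},
\end{equation}
and define $T_\nu(t,z)$ by $\partial_tT_\nu=-i(\tilde H_{\nu,1}\circ\phi_\nu^t)T_\nu$, $T_\nu(0,z)=I_m$. Finally, fix numbers $\Gamma_\nu>0$ with
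\begin{equation}\label{Gamma}
\Gamma_\nu\ge\sup_z\|J\nabla^2\lambda_\nu(z)\|,\qquad\text{and put}\quad\Gamma_{\max}:=\max_\nu\Gamma_\nu .
\end{equation}

\begin{theorem}\label{thm}
Assume \textbf{(A0--2)} and let $Q\in S_{\rm sc}(1)$. For each $\nu$ there is a unique formal series $q_\nu(t)=\sum_j\h^jq_{\nu,j}(t)$, with coefficients smooth in $(t,z)\in\R\times\R^{2n}$, such that
\begin{equation}\label{block}
\partial_tq_\nu=\frac i\h[H,q_\nu]_\#,\qquad q_\nu=P_\nu\#q_\nu\#P_\nu,\qquad q_\nu(0)=P_\nu\#Q\#P_\nu .
\end{equation}
With $q_j:=\sum_\nu q_{\nu,j}$, the following statements hold for all $t\in\R$.
\begin{itemize}
\item[(i)] The matrix $\tilde H_{\nu,1}$ is hermitian, $T_\nu$ is unitary, and
\[
q_{\nu,0}(t,z)=T_\nu(t,z)^{-1}\,(P_{\nu,0}Q_0P_{\nu,0})(\phi_\nu^t(z))\,T_\nu(t,z).
\]
\item[(ii)] For all $j,k\ge0$,
\begin{equation}\label{symb}
|q_{\nu,j}(t)|_k\le C_{j,k}\exp\big((k+\tfrac32j)\Gamma_\nu|t|\big).
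\end{equation}
\item[(iii)] If $Q\in\mathcal Q(1)$, then for all $N\ge0$,
\begin{equation}\label{rem}
\Big\|Q(t)-\sum_{j=0}^N\h^jq_j(t)^w\Big\|\le C_N\h^{N+1}\exp\big((\tfrac32N+\delta_n)\Gamma_{\max}|t|\big),
\end{equation}
where the integer $\delta_n$ depends only on $n$. For $N=0$ it is enough that $Q_0$ commute with $H_0$.
\end{itemize}
\end{theorem}

Substituting a logarithmic time in \eqref{rem} gives the Ehrenfest range.

\begin{corollary}
Let $Q\in\mathcal Q(1)$ and $0<\varepsilon<1$. For $|t|\le\frac{2(1-\varepsilon)}{3\Gamma_{\max}}\log(\h^{-1})$, the left hand side of \eqref{rem} is at most $C_N\h^{\varepsilon N+1-\frac23(1-\varepsilon)\delta_n}$.
\end{corollary}

\begin{remark}
These statements contain Theorem 2.5 and Corollaries 2.6 and 2.7 of \cite{As}. The symbols are the same (see Remark \ref{same}). The bounds proved there have $4N$ in place of $\frac32N$ in \eqref{rem} and, for $j\ge1$, the larger exponent $2k+4j-2$ in place of $k+\frac32j$ in \eqref{symb}.
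\end{remark}

\begin{remark}
In \cite{As}, $\Gamma_\nu$ is the supremum in \eqref{Gamma}, and its positivity is tacit. If that supremum vanishes, any $\Gamma_\nu>0$ may be used, but $\Gamma_\nu=0$ may not. Take $m=n=1$, $H=\h\sin x$ and $Q=e^{i\xi}$. Then $q_0(t)=Q$, the operator $Q^w$ is the translation by $\h$, and $Q(t)=e^{it(\sin x-\sin(x+\h))}Q^w$. Hence $\|Q(t)-q_0(t)^w\|=2$ for large $t$. Also $q_1(t)=-it\,e^{i\xi}\cos x$ is unbounded in $t$.
\end{remark}

\section{Hamiltonian with scalar principal symbol}\label{scalar}

In this section $G=\sum_j\h^jG_j$ is a formal series such that $G_0=\lambda$ is real and scalar, $G_1$ is hermitian, and the first derivatives of $\lambda$ and all $G_j$ with $j\ge1$ lie in $S(1)$. We consider the problem
\begin{equation}\label{cauchy}
\partial_tq=\frac i\h[G,q]_\#,\qquad q(0)=A,
\end{equation}
where $A$ is a formal series with coefficients in $S(1)$.

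\subsection{Formal asymptotic expansion}

Since $\lambda$ is scalar, $\frac i\h[G,a]_\#=\sum_{r\ge0}\h^rL_ra$, where
\[
L_ra:=i\sum_{j+s=r+1}\big(c_s(G_j,a)-c_s(a,G_j)\big),\qquad\text{so that}\quad L_0a=\{\lambda,a\}+i[G_1,a].
\]
Each $L_r$ is a differential operator of order at most $r+1$ with coefficients in $S(1)$. Moreover $c_2(\lambda,a)=c_2(a,\lambda)$, so $L_1$ has order at most $1$. Hence
\begin{equation}\label{order}
L_r\ \text{ has order at most }\ \tfrac32r\quad\text{for every }r\ge1 .
\end{equation}
Problem \eqref{cauchy} is the triangular system
\begin{equation}\label{system}
\partial_tq_j=L_0q_j+f_j,\qquad f_j:=\sum_{r=1}^jL_rq_{j-r},\qquad q_j(0)=A_j .
\end{equation}

Let $\phi^t$ be the flow of $X:=J\nabla\lambda$, and let $T(t,z)$ be the unitary matrix defined by $\partial_tT=-i(G_1\circ\phi^t)T$, $T(0,z)=I_m$. Put $V_ta:=T(t)^{-1}(a\circ\phi^t)T(t)$. Since $T(t+s,z)=T(t,\phi^s(z))T(s,z)$, the maps $V_t$ form a group, and $\partial_tV_ta=V_tL_0a=L_0V_ta$. For smooth functions, the equation $\partial_ta=L_0a+f$ is therefore equivalent to
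\begin{equation}\label{char}
a(t)=V_ta(0)+\int_0^tV_{t-s}f(s)\,ds .
\end{equation}
It follows that \eqref{cauchy} has exactly one formal solution, and that $q_0(t)=V_tA_0$. As $T$ is unitary, \eqref{char} also gives
\begin{equation}\label{max}
\|a(t,\phi^{-t}(z))\|\le\|a(0,z)\|+\int_0^t\|f(s,\phi^{-s}(z))\|\,ds,\qquad t\ge0 .
\end{equation}

\subsection{Uniform estimates}

\begin{proposition}\label{est}
Let $\Gamma>0$ satisfy $\Gamma\ge\sup_z\|J\nabla^2\lambda(z)\|$. For all $j,k\ge0$ and $t\in\R$, the solution of \eqref{cauchy} satisfies
\[
|q_j(t)|_k\le C_{j,k}\,e^{(k+\frac32j)\Gamma|t|},\qquad
|\partial_tq_j(t)|_k\le C_{j,k}\,e^{(k+1+\frac32j)\Gamma|t|}.
\]
\end{proposition}

\begin{proof}
The second bound follows from the first by \eqref{order} and \eqref{system}. We prove the first by induction on $j$ and, for fixed $j$, on $k$. Replacing $G$ by $-G$ if necessary, we assume $t\ge0$.

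Let $D^k$ denote the $k$-th differential in $z$, with its norm as a $k$-linear map. Fix unit vectors $v_1,\dots,v_k\in\R^{2n}$ and put $a:=D^kq_j(v_1,\dots,v_k)$. Since $\{\lambda,q_j\}=Dq_j(X)$, differentiating \eqref{system} by the Leibniz rule gives
\[
\partial_ta=L_0a+\sum_{i=1}^kD^kq_j\big(v_1,\dots,(DX)v_i,\dots,v_k\big)+F .
\]
Here $F$ is the sum of $D^kf_j(v_1,\dots,v_k)$ and of terms in which a derivative of $q_j$ of order at most $k-1$ is multiplied by a derivative of $X$ or of $G_1$. Thus
\[
\|F(t,z)\|\le C\omega(t),\qquad\omega(t):=|q_j(t)|_{k-1}+|f_j(t)|_k,
\]
with the convention $|\cdot|_{-1}=0$.

Fix $z$ and consider the continuous function $u(t):=\|(D^kq_j)(t,\phi^{-t}(z))\|$. We apply \eqref{max} to $a$, use $\|DX\|\le\Gamma$, and take the supremum over the $v_i$. This yields
\[
u(t)\le C+\int_0^t\big(k\Gamma u(s)+C\omega(s)\big)\,ds .
\]
By Gronwall's lemma,
\begin{equation}\label{gron}
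u(t)\le Ce^{k\Gamma t}\Big(1+\int_0^te^{-k\Gamma s}\omega(s)\,ds\Big).
\end{equation}
If $j=0$, then $f_0=0$, and the induction hypothesis bounds the integrand by $Ce^{-\Gamma s}$. If $j\ge1$, the induction hypothesis and \eqref{order} give
\[
|f_j(s)|_k\le C\sum_{r=1}^je^{(k+\frac32r+\frac32(j-r))\Gamma s}\le Ce^{(k+\frac32j)\Gamma s}.
\]
The term $|q_j(s)|_{k-1}$ obeys the same bound, so the integrand is at most $Ce^{\frac32j\Gamma s}$. In both cases the parenthesis in \eqref{gron} is at most $Ce^{\frac32j\Gamma t}$. Since $z$ is arbitrary and $\phi^{-t}$ is onto, this completes the induction.
\end{proof}

\section{General case}\label{general}

In the first two paragraphs $\nu$ is fixed. We write $\lambda:=\lambda_\nu$, $P:=P_\nu=\sum_j\h^jP_j$ and $p:=P_{\nu,0}$, and we put $P^\perp:=1-P$ and $p^\perp:=1-p$.

\subsection{Reduction to a scalar principal symbol}

\begin{lemma}\label{G}
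The formal series $G:=H-P^\perp\#(H-\lambda)\#P^\perp$ has hermitian coefficients, and
\begin{itemize}
\item[(a)] $G\#P=H\#P=P\#H=P\#G$;
\item[(b)] $G_0=\lambda$, and $G_j\in S(1)$ for $j\ge1$;
\item[(c)] $G_1=\tilde H_{\nu,1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $G^*=G$ because $H$, $\lambda$ and $P$ are hermitian. Part (a) follows from \eqref{P}, which gives $P^\perp\#P=P\#P^\perp=0$.

(b) Put $W:=(H-\lambda)\#P$. Expanding the definition of $G$ and using \eqref{P}, we get
\begin{equation}\label{W}
G=\lambda+W+W^*-P\#W,\qquad W=P\#H-\lambda\#P,\qquad W=W\#P .
\end{equation}
Since $W_0=(H_0-\lambda)p=0$, it suffices to show that all $W_j$ lie in $S(1)$. Write $\equiv$ for equality modulo $S(1)$. The second identity gives $W_j\equiv P_j(H_0-\lambda)$, because no other term contains $H_0$ or $\lambda$ undifferentiated. If $W_0,\dots,W_{j-1}\in S(1)$, the third identity then gives
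\[
W_j\equiv W_jp\equiv P_j(H_0-\lambda)p=0 .
\]

(c) We compute the blocks of $G_1$ with respect to $p$. At order $\h$, the identities \eqref{W} read
\[
G_1=p^\perp W_1+W_1^*,\qquad
W_1=\tfrac1{2i}\big(\{p,H_0\}-\{\lambda,p\}\big)+pH_1+P_1(H_0-\lambda),\qquad W_1=W_1p .
\]
The first and third show that $p^\perp G_1p^\perp=0$. By (a) we have $(G-\lambda)\#P=W$, so $G_1p=W_1$. Differentiating $p^2=p$ gives $p\{\lambda,p\}p=0$, and hence
\[
pG_1p=pW_1p=\tfrac1{2i}\,p\{p,H_0\}p+pH_1p .
\]
Finally, $[G,P]_\#=0$ gives $[G_1,p]=i\{\lambda,p\}$ at order $\h$. Therefore
\[
pG_1p^\perp+p^\perp G_1p=\big[[G_1,p],p\big]=-i\big[p,\{\lambda,p\}\big].
\]
The sum of these blocks is \eqref{Htilde}.
\end{proof}

\subsection{Formal asymptotic expansion: proof of Theorem \ref{thm} (i) and (ii)}

By Lemma \ref{G}, Section \ref{scalar} applies to $G$. Let $q_\nu$ be the solution of \eqref{cauchy} with $A=P\#Q\#P$. The series $P$ is independent of $t$, is idempotent and commutes with $G$, so $P\#q_\nu\#P$ solves the same problem. By uniqueness, $q_\nu=P\#q_\nu\#P$. On the other hand, Lemma \ref{G} (a) shows that
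\begin{equation}\label{agree}
[G,q]_\#=[H,q]_\#\qquad\text{whenever}\quad q=P\#q\#P .
\end{equation}
Hence $q_\nu$ solves \eqref{block}. Conversely, any solution of \eqref{block} solves \eqref{cauchy}, and so equals $q_\nu$. Statement (i) is the formula $q_{\nu,0}(t)=V_t(pQ_0p)$ combined with Lemma \ref{G} (c), and statement (ii) is Proposition \ref{est}.\qed

\begin{remark}\label{same}
The description of the symbols given in \cite[Section 4.3]{As} can be recovered as follows. If $q=P\#q\#P$, the first nonzero coefficient $b$ of $q$ satisfies $b=pbp$. Removing leading terms one at a time, we can thus write $q_\nu=P\#\sum_k\h^k\tilde q_k\#P$ with $\tilde q_k=p\tilde q_kp$, in a unique way. Put $Z:=P\#\sum_{k<j}\h^k\tilde q_k\#P$. Then $q_\nu=Z+\h^j\tilde q_j+\mathcal O(\h^{j+1})$, and the coefficient of $\h^j$ in \eqref{cauchy} is
\[
\partial_t\tilde q_j=L_0\tilde q_j+\Big(\frac i\h[P\#H\#P,Z]_\#-\partial_tZ\Big)_j .
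\]
This is the recursion that defines the symbols in \cite{As}.
\end{remark}

\subsection{Remainder estimate: proof of Theorem \ref{thm} (iii)}

The series $q:=\sum_\nu q_\nu$ solves \eqref{heis}. The hypothesis on $Q$ gives $q_j(0)=Q_j$ for $j\le N$, and it is used for nothing else. Let $\kappa$ be the integer of Appendix \ref{calc}, and put
\[
M:=N+1,\qquad B(t):=\sum_{j=0}^M\h^jq_j(t)^w,\qquad
\theta(t):=\exp\big((\tfrac32M+\kappa+1)\Gamma_{\max}|t|\big).
\]
Applying Proposition \ref{est} to each $q_\nu$, we get
\begin{equation}\label{theta}
|\partial_tq_M(t)|_\kappa+\sum_{j=0}^M|q_j(t)|_{M+1-j+\kappa}\le C\theta(t).
\end{equation}

We expand $\frac i\h[H^w,B]$ by means of \eqref{comm}, taking $r=M+1-j\ge1$ for $[H_0^w,q_j^w]$ and $r=M-j\ge0$ for $[H_1^w,q_j^w]$. Both choices are allowed by \textbf{(A2)}. The explicit terms are exactly the terms of order less than $M$ of the formal series $\frac i\h[H,q]_\#$. By \eqref{heis}, they add up to
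\[
\sum_{j<M}\h^j(\partial_tq_j)^w=\partial_tB-\h^M(\partial_tq_M)^w .
\]
The remainders have norm at most $C\h^M|q_j|_{M+1-j+\kappa}$. By \eqref{CV} and \eqref{theta}, it follows that
\begin{equation}\label{E}
E(t):=\partial_tB(t)-\frac i\h[H^w,B(t)]\qquad\text{satisfies}\qquad\|E(t)\|\le C\h^M\theta(t).
\end{equation}

By \eqref{system}, all time derivatives of the $q_j$ are bounded in $S(1)$ on bounded intervals, so $B$ is $C^1$ in norm. The identity defining $E$ holds on the Schwartz space, which is a core for $H^w$. It therefore holds in the sense of sesquilinear forms on the domain of $H^w$. Between vectors of that domain we may thus differentiate $U(s-t)B(s)U(t-s)$ in $s$, and we obtain Duhamel's formula
\[
B(t)-U(-t)B(0)U(t)=\int_0^tU(s-t)E(s)U(t-s)\,ds .
\]
By \eqref{E}, and since $\Gamma_{\max}>0$, the right hand side has norm at most $C\h^M\theta(t)$. By \eqref{CV} we also have $\|B(0)-Q^w\|\le C\h^M$ and $\|\h^Mq_M(t)^w\|\le C\h^M\theta(t)$. These three bounds give \eqref{rem} with $\delta_n=\kappa+3$.\qed

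\appendix

\section{Review of the Weyl calculus}\label{calc}

We use two standard results, for which see \cite[Chapter 7]{DS} or \cite[Chapter 4]{Zw}. They extend to matrices entry by entry.
\begin{itemize}
\item \emph{Composition.} Suppose that $a$, $b$ and all their derivatives are $\mathcal O((1+|z|)^d)$ for some fixed $d$. Then $a^wb^w=(a\#_\h b)^w$ on the Schwartz space, where
\[
a\#_hb:=e^{\frac h{2i}(\partial_\xi\cdot\partial_y-\partial_x\cdot\partial_\eta)}\big(a(x,\xi)b(y,\eta)\big)\big|_{(y,\eta)=(x,\xi)} .
\]
The map $\#_h:S(1)\times S(1)\to S(1)$ is continuous, uniformly for $0<h\le1$.
\item \emph{Calder\'on--Vaillancourt.} There is $k=k(n)$ such that $\|b^w\|\le C|b|_k$ for all $b\in S(1)$ and $0<\h\le1$.
\end{itemize}
Together they provide an integer $\kappa=\kappa(n)$ such that
\begin{equation}\label{CV}
\|b^w\|\le C|b|_\kappa,\qquad\|(a\#_hb)^w\|\le C|a|_\kappa|b|_\kappa\qquad(a,b\in S(1),\ \ 0<h,\h\le1).
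\end{equation}
Now let $r\ge0$, let the derivatives of order $r$ of $a$ lie in $S(1)$, and let $b\in S(1)$. Then
\begin{equation}\label{comm}
\Big\|[a^w,b^w]-\sum_{s<r}\h^s\big(c_s(a,b)-c_s(b,a)\big)^w\Big\|\le C_{a,r}\,\h^r|b|_{r+\kappa}.
\end{equation}
For $r=0$ this follows from \eqref{CV}. For $r\ge1$, Taylor's formula for the exponential gives
\[
a\#_\h b-\sum_{s<r}\h^sc_s(a,b)=r\h^r\int_0^1(1-\tau)^{r-1}c_r^{\tau\h}(a,b)\,d\tau,
\]
where $c_r^h$ is defined by \eqref{cs} with the matrix product replaced by $\#_h$. Both factors in $c_r^h(a,b)$ are differentiated $r$ times, so \eqref{CV} applies to them. The product $b\#_\h a$ is treated in the same way, and \eqref{comm} follows. Compare \cite[Theorem A.1]{BR}.

The self-adjointness of $H^w$ comes from Nelson's commutator theorem \cite[Theorem X.37]{RS}. It states that a symmetric operator $K$, defined on a core of a self-adjoint operator $\Lambda\ge1$, is essentially self-adjoint if $\|Ku\|\le c\|\Lambda u\|$ and $|\langle Ku,\Lambda u\rangle-\langle\Lambda u,Ku\rangle|\le c\langle\Lambda u,u\rangle$ on that core. This applies to $K=H^w$ and $\Lambda=(1+|z|^2)^w$ on the Schwartz space, because $H$ and $\{H,|z|^2\}$ grow at most linearly, together with all their derivatives.

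\section{Semiclassical projections}\label{proj}

The following lemma is classical \cite{HS,EW,BG}. We include the usual recursive proof, in the spirit of \cite{EW,BN}; see also \cite[Section 2.1]{BFRV}. The notation is that of Section \ref{general}.

\begin{lemma}\label{projlemma}
Under \textbf{(A0--2)}, the first derivatives of $\lambda$ lie in $S(1)$, and \eqref{P} has a unique formal solution with leading term $p$. Its coefficients are hermitian and lie in $S(1)$.
\end{lemma}

\begin{proof}
Near any point $z_0$ we have $p(z)=\frac1{2\pi i}\oint(\zeta-H_0(z))^{-1}d\zeta$, where the contour is the circle $|\zeta-\lambda(z_0)|=\rho/2$. At $z_0$ the resolvent has norm at most $2/\rho$, so differentiation under the integral gives $p\in S(1)$. In particular $\lambda=\operatorname{tr}(H_0p)/\operatorname{tr}p$ is smooth. Differentiating $H_0p=\lambda p$ gives $(\partial\lambda)p=p(\partial H_0)p$, and taking traces shows that $\partial\lambda\in S(1)$. The matrix $H_0-\lambda+p$ has a bounded inverse and first derivatives in $S(1)$. Hence $R:=(H_0-\lambda+p)^{-1}-p$ lies in $S(1)$. It is hermitian, and
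\[
Rp=pR=0,\qquad(H_0-\lambda)R=R(H_0-\lambda)=p^\perp .
\]

Let $k\ge1$. Suppose that $\Pi=\sum_{j<k}\h^jP_j$ has hermitian coefficients in $S(1)$ and satisfies
\[
\Pi\#\Pi-\Pi=\h^ka+\mathcal O(\h^{k+1}),\qquad[H,\Pi]_\#=\h^kb+\mathcal O(\h^{k+1}),
\]
as $\Pi=p$ does for $k=1$. Then $a^*=a$ and $b^*=-b$. Both lie in $S(1)$, since $H_0$ appears in $b$ only through its derivatives. The series $\Pi+\h^kP_k$ satisfies \eqref{P} modulo $\h^{k+1}$ if and only if
\begin{equation}\label{step}
pP_kp-p^\perp P_kp^\perp=-a,\qquad[H_0,P_k]=-b .
\end{equation}
The difference of two solutions has zero diagonal blocks and commutes with $H_0$, hence with $p$. So it vanishes.

For existence, take the Moyal commutators of $\Pi\#\Pi-\Pi$ with $\Pi$ and with $H$. At order $\h^k$ they give
\[
[p,a]=0,\qquad[H_0,a]=bp+pb-b=pbp-p^\perp bp^\perp .
\]
Put $P_k:=p^\perp ap^\perp-pap+pbR-Rbp$, which is hermitian and lies in $S(1)$. The first equation of \eqref{step} holds because $[p,a]=0$. The second holds because the commutators of $H_0$ with the four terms of $P_k$ are $-p^\perp bp^\perp$, $-pbp$, $-pbp^\perp$ and $-p^\perp bp$.
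\end{proof}

\end{document}
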